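\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Eigenvalue-Based Inference in High Dimension:\\ The Sufficiency of Spectral Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how much of the information in the spectrum of a $p\times n$ data matrix, $p\le n$, is retained by its first few moments. For every matrix of bounded norm, $O(\sqrt n\ln n)$ moments determine, in total variation, the joint law of all singular values once an arbitrarily small amount of white noise is added. For a regular bulk with finitely many spikes, $O(\ln n)$ moments suffice. The first order is sharp up to logarithms, and the second up to constants. As a consequence, when the data contain a white noise component, spectral moments are asymptotically as good as the whole spectrum in any decision problem with bounded loss, at all but countably many noise levels. This holds globally in the parameter, and the rest of the data may be dependent and non-Gaussian. We then obtain the asymptotic power envelope for the detection of weak factors in Gaussian data with general cross-sectional and serial dependence. The proofs do not evaluate any spherical integral. They rest on an inequality for the divided differences of the gradient of an arbitrary power function.
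\end{abstract}

\section{Introduction}

Onatski, Moreira and Hallin (2013, 2014), henceforth OMH, compute the likelihood ratio of the sample covariance eigenvalues for testing sphericity against finitely many spikes. Below the phase transition of Baik, Ben Arous and P\'ech\'e (2005), its logarithm is asymptotically a linear spectral statistic. Thus the gaps, the extremes and all other fine features of the spectrum add nothing to smooth averages of the eigenvalues. The present paper shows that this conclusion owes very little to sphericity, to the finite rank of the alternative, to the independence of the observations, or to the problem being one of testing.

The question matters because idiosyncratic noise in applications is correlated across variables and over time, and because many procedures for such data use only a few spectral moments (Rao et al.\ (2008), Kong and Valiant (2017), Johnstone, Wu and Xie (2026)). One would like to know whether these procedures discard anything. Johnstone and Onatski (2020) extend the analysis of OMH to the other classical spiked models, and Perry et al.\ (2018), El Alaoui, Krzakala and Jordan (2020) and Banerjee and Ma (2022) allow for priors on the spike direction. In all of this work the null hypothesis is unstructured noise. Dobriban (2017) allows a general population spectrum and finds the best test \emph{among linear spectral statistics}. He points out that the likelihood approach does not carry over, which leaves open whether other eigenvalue-based tests do better.

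The obstacle is that, away from sphericity, the density of the eigenvalues involves a spherical integral of full rank. The finite-rank expansions of Guionnet and Ma\"\i da (2005) and OMH no longer apply. The theorem of Guionnet and Zeitouni (2002) gives the logarithm of the integral up to $o(n^2)$, whereas a power calculation needs it up to $o(1)$. We therefore leave the likelihood aside and study the power function of an arbitrary test.

We now describe the setting and the results. Let $Y$ be a $p\times n$ data matrix, scaled so that $YY'$ is the sample covariance matrix. Let $s(Y)$ be its vector of singular values, and call $\sum_i s_i(Y)^k$ its $k$-th moment. Let $Z$ have independent $N(0,1/n)$ entries. Our main result, Theorem \ref{main}, is a finite-sample bound. If $\|Y\|\le R$, then the spectrum of $Y+\sqrt\eps Z$ can be simulated, with error at most $1/n$ in total variation, from the first
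\[
K\asymp R\sqrt{n/\eps}\,\ln n
\]
moments of $Y$. If all but finitely many singular values lie in a regular bulk, then $K\asymp\ln n$ is enough. The simulation uses no model for $Y$.

Now suppose that $Y=M+\sqrt tZ$, where $M$ is independent of $Z$ and its law ranges over any family with bounded norm. This covers Gaussian samples with any well-conditioned covariance matrix, signal-plus-noise models of any rank, and factor models with dependent errors. Theorem \ref{suff} shows that the moments at noise level $t$ are asymptotically at least as informative, in the sense of Le Cam, as the whole spectrum at any level $t'>t$. Hence the two have the same asymptotic risk, in any given decision problem with bounded loss, for all $t$ outside a countable set. If $t$ is unspecified and has a prior density, they are globally asymptotically equivalent.

Finally, we return to signal detection. Theorem \ref{power} considers two Gaussian data matrices that differ by a matrix of bounded rank. No structure is imposed on their means or on the covariances of their $pn$ entries, but the null spectrum is assumed to have a regular limit. Outside a countable set of noise levels, the asymptotic power envelope of eigenvalue-based tests is that of a Gaussian shift, and traces of polynomials in $YY'$ attain it.

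Several ingredients have antecedents. Orthogonal statistics indexed by cycles are used for spiked models by Banerjee and Ma (2022). Moment matching is a standard route to total variation bounds for mixtures (Rigollet and Weed (2019), Wu and Yang (2020)). The connectedness of level sets of power sums, of which Lemma \ref{level} is a quantitative relative, goes back to Arnold (1986) and Kostov (1989). The idea that low-degree statistics should be complete once a little noise is added is the heuristic of Hopkins (2018).

Section 2 states the sufficiency results. Section 3 derives the power envelope, and Section 4 concludes. The proofs are collected in the Appendix.

\section{Asymptotic sufficiency of spectral moments}

Throughout, $p\le n$ (otherwise transpose the data) and $n\ge2$. We write $\|\cdot\|$ for the spectral norm and $|\cdot|$ for the Euclidean or Frobenius norm. Singular values are listed in decreasing order. For $x\in\R^p$, put $T_k(x)=\sum_ix_i^k$, and let $\diag(x)$ be the $p\times n$ matrix with diagonal $x$. Denote by $P_x^\eps$ the law of $s(\diag(x)+\sqrt\eps Z)$. By orthogonal invariance, $s(A+\sqrt\eps Z)$ has law $P^\eps_{s(A)}$ for every fixed matrix $A$.

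A test is a measurable function $F$ of the singular values, with values in $[0,1]$. Its power function
\begin{equation}\label{f}
f(x)=\E F\big(s(\diag(x)+\sqrt\eps Z)\big)
\end{equation}
is smooth and symmetric on $\R^p$. If $x$ has distinct coordinates, $\psi\in\R^p$ and $I\subset\{1,\dots,p\}$, the divided difference of $\psi$ over $I$ is
\[
\psi[I]=\sum_{i\in I}\frac{\psi_i}{\prod_{j\in I\setminus\{i\}}(x_i-x_j)}.
\]

\begin{proposition}\label{bessel}
Let $x$ have distinct coordinates, let $\psi=\nabla f(x)$, and put $\tau=\eps/n$. Then, for every test $F$,
\begin{equation}\label{dd}
\sum_{m=1}^p2\,(m-1)!\,\Big(\frac\tau2\Big)^m\sum_{|I|=m}\psi[I]^2\le1 .
\end{equation}
\end{proposition}

However irregular the test may be, the sensitivity of its power to $x_i$ is therefore a smooth function of the location $x_i$. It is smoother where the coordinates are more crowded, since more sets $I$ then share the same bound. The next definition quantifies crowding.

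Put $C_0=1400$. Say that $x$ is \emph{$(h,r)$-dense at level $\eps$} if, after at most $r$ coordinates are removed, each remaining coordinate has at least $C_0nh^2/\eps$ remaining coordinates, itself included, within distance $h$. Every $x$ is $(h_0,0)$-dense with $h_0=\sqrt{\eps/(C_0n)}$.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $R^2/n\le\eps\le R^2$, and let $x,y\in[0,R]^p$ satisfy $T_k(x)=T_k(y)$ for $k=1,\dots,K$. Then
\[
d_{TV}(P_x^\eps,P_y^\eps)\le1/n
\]
in each of the following cases:

(a) $K\ge CR\sqrt{n/\eps}\,\ln n$;

(b) $x$ is $(h,r)$-dense at level $\eps$ for some $h\in[h_0,R]$, and $K\ge C(r+1)(R/h)\ln n$.
\end{theorem}

To see when (b) applies, suppose that $p/n\to c\in(0,1]$. Call a compactly supported law $\mu$ \emph{regular} if
\begin{equation}\label{reg}
\lim_{h\to0}\ h^{-2}\inf_{u\in\operatorname{supp}\mu}\mu([u-h,u+h])=\infty .
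\end{equation}
A square-root edge has mass of order $h^{3/2}$ and a cubic cusp has mass of order $h^{4/3}$, so both are allowed. Suppose that the empirical distribution of $x$ converges to a regular law, and that all but $r$ coordinates approach its support. Then, for every $\eps$, there is a fixed $h>0$ such that $x$ is $(h,r)$-dense for large $n$. Hence $O(\ln n)$ moments suffice, whether the $r$ spikes are subcritical, critical or supercritical.

Neither order can be substantially reduced.

\begin{proposition}\label{sharp}
Let $p/n\to c\in(0,1]$, $\eps=1$ and $R=11$. In each of the following cases there are sequences $x,y\in[0,R]^p$ with the same first $K$ moments for which $d_{TV}(P_x^\eps,P_y^\eps)\to1$:

(a) $K=\lfloor\sqrt n/\ln^2n\rfloor$;

(b) $K=\lfloor c'\ln n\rfloor$ for some $c'>0$, with $x$ being $(h,0)$-dense for a fixed $h>0$.
\end{proposition}

We turn to the statistical meaning of Theorem \ref{main}. Let
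\[
Y_t=M+\sqrt tZ,
\]
where $M$ is independent of $Z$ and has a law indexed by $\theta$ in an arbitrary set $\Theta_n$. We assume only that $\sup_\theta\Pr_\theta(\|M\|>R_0)\to0$ for some $R_0$. Let $\mathcal E_n(t)$ be the experiment in which $s(Y_t)$ is observed, and $\mathcal M_n(t)$ the experiment in which only its first $K_n$ moments are observed. Recall that the deficiency $\delta(\mathcal M,\mathcal E)$ is the smallest total variation error, uniform in $\theta$, with which the observation in $\mathcal E$ can be simulated from that in $\mathcal M$.

\begin{theorem}\label{suff}
Suppose that $K_n/(\sqrt n\ln n)\to\infty$. Then:

(i) $\delta(\mathcal M_n(t),\mathcal E_n(t'))\to0$ whenever $t'>t>0$.

(ii) Take any sequence of decision problems about $\theta$ with losses in $[0,1]$. Let $\rho_n^{\mathcal E}(t)$ and $\rho_n^{\mathcal M}(t)$ be the minimax risks in the two experiments, or the Bayes risks for given priors. For all $t$ outside a countable set, the two sequences have the same upper limit and the same lower limit.

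(iii) If $t$ is unobserved and drawn independently from a fixed density on $(0,\infty)$, the Le Cam distance between the spectrum and its first $K_n$ moments tends to zero.

The condition $K_n/\ln n\to\infty$ is enough if, for all $t,\eps>0$, there are $h>0$ and $r$ such that $s(Y_t)$ is $(h,r)$-dense at level $\eps$ with probability tending to one, uniformly in $\theta$.
\end{theorem}

The parameter set is not a local neighborhood, and the hypotheses in (ii) may be composite. For instance, let the columns of $\sqrt nY_t$ be independent $N(0,\Sigma+tI_p)$ vectors. Then $\Theta_n$ may be the set of all positive semidefinite $\Sigma$ with $\|\Sigma\|\le1$. For such data every test invariant under left orthogonal transformations has the power function of an eigenvalue-based test (OMH, 2014), so the theorem also covers all invariant tests.

\section{Power envelopes under general dependence}

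Let $p/n\to c\in(0,1]$. We test the hypothesis that the data are distributed as $Y_{0t}=M_0+\sqrt tZ$ against the alternative that they are distributed as $Y_{1t}=M_1+\sqrt tZ$, where $Z$ is independent of $(M_0,M_1)$ and $t$ ranges over an open interval $\mathcal T\subset(0,\infty)$.

\medskip\noindent\textbf{Assumption A.} The entries of $M_0$ and $M_1$ are jointly Gaussian, and their covariance matrix has spectral norm $O(1/n)$. Moreover, $\|\E M_j\|=O(1)$, and $\operatorname{rank}(M_1-M_0)\le r$ a.s.\ for a fixed $r$.

\medskip\noindent\textbf{Assumption B.} For each $t\in\mathcal T$, the empirical distribution of $s(Y_{0t})$ converges in probability to a regular law $\mu_t$ with no atom at zero, and $\max_i\operatorname{dist}(s_i(Y_{0t}),\operatorname{supp}\mu_t)\to0$ in probability. For every polynomial $g$, the following limits exist:
\[
b_t(g)=\lim\E\big[\tr g(Y_{1t}Y_{1t}')-\tr g(Y_{0t}Y_{0t}')\big],\qquad V_t(g)=\lim\Var\tr g(Y_{0t}Y_{0t}').
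\]

Under Assumption A the noise may be correlated in both dimensions, with no stationarity or separability. The factors $M_1-M_0$ may be fixed or random, and may be correlated with $M_0$. No condition is placed on the spectrum under the alternative. Define, with $0/0=0$,
\[
D(t)=\sup_g\frac{|b_t(g)|}{\sqrt{V_t(g)}}\in[0,\infty].
\]
Thus $D(t)$ is the increasing limit, as $k\to\infty$, of the asymptotic Mahalanobis distance between the first $k$ traces under the two hypotheses. Let $\beta_n(t)$ be the power of the most powerful test of size $\alpha\in(0,1)$ based on all the eigenvalues, and let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{power}
Under Assumptions A and B, the function $D$ is nonincreasing. At every $t$ where it is left-continuous, and hence at all but countably many $t\in\mathcal T$,
\begin{equation}\label{env}
\lim\beta_n(t)=1-\Phi\big[\Phi^{-1}(1-\alpha)-D(t)\big].
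\end{equation}
This power is attained by tests based on $\tr g_n(YY')$ for suitable polynomials $g_n$. If in addition $D(t)<\infty$, the laws of the eigenvalues under the two hypotheses are mutually contiguous, and their log-likelihood ratio converges under the null to $N(-D(t)^2/2,D(t)^2)$.
\end{theorem}

\begin{example}[Sphericity]
Let the observations be independent, with covariance $tI_p$ under the null and with spikes $h_1,\dots,h_r<t\sqrt c$ added under the alternative. The envelope of OMH corresponds to
\[
D(t)^2=-\frac12\sum_{i,j=1}^r\ln\Big(1-\frac{h_ih_j}{ct^2}\Big).
\]
There is no exceptional $t$ in this range.
\end{example}

\begin{example}[General bulk]
Let the observations be independent $N(0,\Sigma_j+tI_p)$ vectors, where $\Sigma_0$ and $\Sigma_1$ are diagonal and differ in $r$ entries. Then $D(t)$ is the maximal efficacy of linear spectral statistics studied by Dobriban (2017). Wherever (\ref{env}) holds, his optimal power is optimal among all orthogonally invariant tests.
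\end{example}

\begin{example}[Approximate factor model]
Let $M_0=AZ_0B$, where $Z_0$ is an independent copy of $Z$ and the matrices $A$ and $B$ have bounded norms. They describe cross-sectional and serial correlation. Let $M_1=M_0+\Lambda G/\sqrt n$, where $\Lambda$ is a $p\times r$ loading matrix of bounded norm and the rows of $G$ are independent Gaussian time series with bounded spectral densities. Assumption A holds. Under Assumption B, formula (\ref{env}) gives the envelope for detecting the weak factors.
\end{example}

\section{Conclusion}

The sufficiency of smooth spectral averages, found by OMH near sphericity, holds globally and without a model for the signal. It takes about $\sqrt n$ moments in the worst case and about $\ln n$ for a regular spectrum. For the detection of weak factors in dependent Gaussian data, it reduces the power envelope to the means and covariances of traces.

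The price is an arbitrarily small increase of the noise level. This is the source of the countable exceptional sets in Theorems \ref{suff} and \ref{power}. We expect the level at which a spike is exactly critical to be a true exception when only $O(\ln n)$ moments are kept. We have not characterized the exceptional levels.

\section{Appendix}

The letter $C$ denotes constants that may change from line to line. They are absolute in the two lemmas below and in the proof of Theorem \ref{main}. The first lemma turns (\ref{dd}) into local polynomial approximations.

\begin{lemma}\label{local}
Let $x$ have distinct coordinates, and let $\psi$ satisfy (\ref{dd}) with $\tau\le1$. Let $H$ be a set of at most $r$ indices. Suppose that, for each $i\notin H$, at least $C_0h^2/\tau$ indices $j\notin H$ satisfy $|x_j-x_i|\le4h$. Put $B=(2/\tau)^{r/2}/h$. Then, for every integer $m\ge1$, there are real polynomials $Q_l$, $l\in\mathbb Z$, such that
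\begin{align}
|Q_l(z)|&\le CB&&\text{for complex $z$ with }|z-lh|\le2h,\label{q1}\\
\big|\psi[H\cup\{i\}]-Q_l(x_i)\big|&\le CBp\,2^{-m}&&\text{for $i\notin H$ with }|x_i-lh|\le h.\label{q2}
\end{align}
\end{lemma}

\textbf{Proof:} If no index $i$ is as in (\ref{q2}), take $Q_l=0$. Otherwise the set $J=\{j\notin H:|x_j-lh|\le5h\}$ has $N\ge C_0h^2/\tau$ elements. List them in uniformly random order $b_1,\dots,b_N$, and put $a_j=\psi[H\cup\{b_1,\dots,b_j\}]$. By (\ref{dd}), and since $N(N-1)\cdots(N-j+1)\ge(N/e)^j$,
\[
\E a_j^2\le\frac{(2/\tau)^{r+j}}{(j-1)!\binom Nj}\le(Bh)^2\,j\Big(\frac{2e}{\tau N}\Big)^j\le(Bh)^2\,j\,(16h)^{-2j}.
\]
The $a_j$ are the successive divided differences of the function $x_i\mapsto\psi[H\cup\{i\}]$. Let $Q_l$ be its Newton interpolant,
\[
Q_l(z)=\sum_{j\le\min(m,N)}a_j\prod_{k<j}(z-x_{b_k}).
\]
On the disc in (\ref{q1}) each factor has modulus at most $7h$. So the supremum of $|Q_l|$ there has expectation at most $B\sum_j\sqrt j\,(7/16)^j\le CB$.

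If $N\le m$, the errors in (\ref{q2}) vanish. If $N>m$, they vanish at the nodes, and at any other $i$ the error is
\[
\psi[H\cup\{b_1,\dots,b_m,i\}]\prod_{k\le m}(x_i-x_{b_k}).
\]
The expected sum of the absolute errors is therefore at most $N(7h)^m\E|a_{m+1}|\le CBp2^{-m}$. By Markov's inequality, some ordering satisfies both bounds with the constants tripled. $\square$

\medskip
If $\partial_if(u)$ were exactly a polynomial in $u_i$ of degree less than $K$, the gradient of $f$ would be normal to the level sets of $(T_1,\dots,T_K)$. These sets are singular and curved, so an approximate version needs an argument.

\begin{lemma}\label{level}
Let $\mathcal V$ be a level set of $(T_1,\dots,T_K)$ in $[0,1]^p$, let $f$ be symmetric and continuously differentiable, and let $\eta>0$. Suppose that, for every $u\in[0,1]^p$ in a neighborhood of $\mathcal V$, there is a polynomial $q_u$ of degree less than $K$ with $\max_i|\partial_if(u)-q_u(u_i)|\le\eta/2$. Then $|f(x)-f(y)|\le\eta p$ for all $x,y\in\mathcal V$.
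\end{lemma}

\textbf{Proof:} First let $u\ne y$ be two points of $\mathcal V$, both in decreasing order. We claim that the sequence $u_i-y_i$ changes sign at least $K$ times. If $i<j$ and the differences at $i$ and $j$ have opposite signs, the open interval between $u_i$ and $y_i$ lies to the right of that between $u_j$ and $y_j$. With fewer than $K$ sign changes, there would thus be a polynomial $q$ of degree less than $K$ having the sign of $u_i-y_i$ on the $i$-th interval, for every $i$. Then $\sum_i\int_{y_i}^{u_i}q>0$, which contradicts the equality of the moments.

Now fix $y\in\mathcal V$ in decreasing order. For $L>0$, let $u^L$ maximize
\[
f(u)-\eta\sum_i|u_i-y_i|-L\sum_{k\le K}\big(T_k(u)-T_k(y)\big)^2
\]
over $[0,1]^p$. Sorting $u$ does not decrease this expression, so we may take $u^L$ in decreasing order. Along a sequence $L\to\infty$, the points $u^L$ converge to some $u^*\in\mathcal V$, and $u^*$ maximizes $f(u)-\eta\sum_i|u_i-y_i|$ over $\mathcal V$.

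Suppose that $u^*\ne y$. There are then $K+1$ indices along which the signs $\sigma_i$ of $u_i^*-y_i$ alternate. For large $L$, the differences $u^L_i-y_i$ have the same signs. Moving one such coordinate of $u^L$ towards $y_i$ cannot increase the objective. Hence
\[
\sigma_i\big(\partial_if(u^L)-P(u_i^L)\big)\ge\eta,\qquad P(z)=2L\sum_{k\le K}\big(T_k(u^L)-T_k(y)\big)kz^{k-1}.
\]
The polynomial $q_{u^L}-P$ has degree less than $K$, yet it takes nonzero values of alternating signs at a monotone sequence of $K+1$ points. This is impossible. So $u^*=y$, and $f(x)\le f(y)+\eta p$ for all $x\in\mathcal V$. As $f$ is symmetric and $y$ is arbitrary, the lemma follows. $\square$

\subsection{Proof of Proposition \ref{bessel}}

Let $G(A)=\E F(s(A+\sqrt\eps Z))$. The entries of $\sqrt\eps Z$ have variance $\tau$. By Gaussian integration by parts, the derivatives of $G$ are the Hermite coefficients of $F(s(A+\sqrt\eps Z))$, up to scale. In any orthonormal coordinates on the space of matrices, Parseval's identity gives
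\begin{equation}\label{pars}
\sum_\kappa\frac{\tau^{|\kappa|}}{\kappa!}\big(\partial^\kappa G(A)\big)^2=\E F^2\le1,
\end{equation}
where $\kappa$ runs over all multi-indices.

Identify a symmetric $p\times p$ matrix $S$ with the $p\times n$ matrix $[S,0]$. By orthogonal invariance, $G(S)$ is the value of $f$ at the eigenvalues of $S$. Take $A=\diag(x)$ and an orthonormal basis containing the matrices $e_ie_i'$ and $E_{ij}/\sqrt2$, where $E_{ij}=e_ie_j'+e_je_i'$ and $i<j\le p$. We keep only some terms of (\ref{pars}).

The first derivative along $e_ie_i'$ contributes $\tau\psi_i^2$. Under the perturbation $uE_{ij}/\sqrt2$, the eigenvalue $x_i$ moves by $u^2/(2(x_i-x_j))+O(u^4)$, and $x_j$ moves by the opposite amount. The second derivative in that direction is thus $\psi[\{i,j\}]$, and it contributes $\tau^2\psi[\{i,j\}]^2/2$. These are the terms $m=1,2$ of (\ref{dd}).

For $m\ge3$, take a cycle through distinct indices $i_1,\dots,i_m$, with $i_{m+1}=i_1$. Let $I$ be the set of these indices, and let $S=\diag(x)+\sum_lu_lE_{i_li_{l+1}}$. In the expansion of $\det(zI_p-S)$, the only permutations that contain no transposition and give a nonzero term are the identity and the two orientations of the cycle. Therefore, modulo terms divisible by some $u_l^2$,
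\[
\det(zI_p-S)\equiv\prod_i(z-x_i)-2u_1\cdots u_m\prod_{i\notin I}(z-x_i).
\]
The roots are simple, and so are analytic functions of the coefficients. Modulo the same terms, the eigenvalue $x_i$ moves by
\[
\frac{2u_1\cdots u_m}{\prod_{j\in I\setminus\{i\}}(x_i-x_j)}
\]
if $i\in I$, and does not move otherwise. It follows that $\partial_{u_1}\cdots\partial_{u_m}G(S)=2\psi[I]$ at $u=0$. After normalization of the directions, the cycle contributes $4(\tau/2)^m\psi[I]^2$ to (\ref{pars}). Each set $I$ carries $(m-1)!/2$ cycles, and distinct cycles give distinct multi-indices. This proves (\ref{dd}). $\square$

\subsection{Proof of Theorem \ref{main}}

Part (a) is part (b) with $h=h_0$ and $r=0$. For (b), rescale so that $R=1$. Then $n^{-2}\le\tau\le1$ and $1/(38n)\le h\le1$. Put $x$ in decreasing order, and let $H$ be the set of removed indices. Let $\mathcal V\subset[0,1]^p$ be the level set of $(T_1,\dots,T_K)$ that contains $x$ and $y$. We shall verify the hypothesis of Lemma \ref{level}, with $\eta=n^{-2}$, for every power function $f$. The theorem then follows by taking the supremum over tests.

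We use Jackson's theorem (Cheney (1966), Chapter 4) in the following form. There is an absolute constant $C_1\ge1$ such that, if $g^{(m-1)}$ is Lipschitz on $[0,1]$ and $d\ge2m$, then $g$ is uniformly within $(C_1/d)^m\|g^{(m)}\|_\infty$ of a polynomial of degree at most $d$. Set
\[
m=\lceil C_2(r+1)\ln n\rceil,\qquad d=\lceil6C_1m/h\rceil,
\]
where $C_2$ is a large absolute constant. We choose the constant in the theorem so that $K>d+r$. Let $\varphi$ be the $m$-fold convolution of the uniform density on $[-h/(2m),h/(2m)]$. It is supported in $[-h/2,h/2]$. For any interval $J$ and $j\le m$,
\begin{equation}\label{cut}
\|(\mathbf 1_J*\varphi)^{(j)}\|_\infty\le(2m/h)^j .
\end{equation}

\emph{All points of $\mathcal V$ are close to $x$.} Let $u\in\mathcal V$ be in decreasing order. The function $g=\mathbf 1_{[a+h/2,\infty)}*\varphi$ increases from $0$ to $1$ on $[a,a+h]$. By (\ref{cut}), it is within $3^{-m}<1/(2p)$ of a polynomial of degree $d$. Hence $|\sum_ig(x_i)-\sum_ig(u_i)|<1$. It follows that $\#\{i:x_i\ge a+h\}\le\#\{i:u_i>a\}$ for every $a$, and likewise with $x$ and $u$ exchanged. Thus $\max_i|u_i-x_i|\le h$. Consequently, if $u$ is ordered and sufficiently near $\mathcal V$, each $i\notin H$ has at least $C_0h^2/\tau$ indices $j\notin H$ with $|u_j-u_i|<4h$.

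\emph{The gradient is nearly a polynomial.} Take such a $u$, and assume first that its coordinates are distinct. Apply Proposition \ref{bessel} and Lemma \ref{local} at $u$, with $\psi=\nabla f(u)$. The functions $\chi_l=\mathbf 1_{[lh-h/2,lh+h/2]}*\varphi$ form a partition of unity, and $\chi_l$ is supported in $[lh-h,lh+h]$. Put $Q=\sum_l\chi_lQ_l$. By (\ref{q2}),
\[
\big|\psi[H\cup\{i\}]-Q(u_i)\big|\le CBp2^{-m},\qquad i\notin H.
\]
By (\ref{q1}) and Cauchy's estimate, $|Q_l^{(j)}|\le CB(m/h)^j$ on the support of $\chi_l$ for $j\le m$. Leibniz's rule and (\ref{cut}) then give $\|Q^{(m)}\|_\infty\le CB(3m/h)^m$. So there is a polynomial $\tilde q$ of degree at most $d$ within $CB2^{-m}$ of $Q$ on $[0,1]$.

Let $q_H$ be the polynomial of degree less than $|H|$ that interpolates $\psi$ on $H$, and let $\omega(z)=\prod_{j\in H}(z-u_j)$. Newton's formula gives $\psi_i=q_H(u_i)+\omega(u_i)\psi[H\cup\{i\}]$ for $i\notin H$. The polynomial $q_u=q_H+\omega\tilde q$ has degree at most $d+r<K$ and is exact on $H$. Since $|\omega|\le1$ on $[0,1]$,
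\[
\max_i|\psi_i-q_u(u_i)|\le CBp2^{-m}\le Cn^2(2n^2)^{r/2}2^{-m}\le n^{-2}/2,
\]
provided that $C_2$ is large enough.

If $u$ has ties, approximate it by points without ties. For fixed $n$ the corresponding polynomials are uniformly bounded, by (\ref{dd}) and (\ref{q1}). A limit of them serves as $q_u$. By symmetry, the ordering of $u$ is immaterial, so Lemma \ref{level} applies. $\square$

\subsection{Proof of Proposition \ref{sharp}}

Let $\mathcal C_L$ be the Chebyshev polynomial, $\mathcal C_L(\cos\vartheta)=\cos L\vartheta$. The polynomials $\mathcal C_L$ and $\mathcal C_L-1$ have all their roots in $[-1,1]$. By Newton's identities, the two sets of roots, counted with multiplicity, have the same first $L-1$ power sums.

(a) Take $L=K+1$. Let the first $L$ coordinates of $x$ and of $y$ be these two sets of roots shifted by $10$, and let the other coordinates be zero. Choose an integer $j$ such that $\vartheta_0=(2\pi j+\pi/4)/L$ is within $O(1/L)$ of $\pi/2$, and put $a=10+\cos\vartheta_0$. Exactly $2j$ coordinates of $x$, and $2j+1$ coordinates of $y$, exceed $a$. The angles of all the roots are multiples of $\pi/(2L)$, so
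\begin{equation}\label{gap}
\sum_{i\le L}|x_i-a|^{-1}+\sum_{i\le L}|y_i-a|^{-1}\le CL\ln L .
\end{equation}
We show that the number of coordinates exceeding $a$ can be read off the noisy spectrum.

Replace $Z$ by its Euclidean projection on $\{\|\cdot\|\le3\}$. This changes $Z$ with vanishing probability, preserves its invariance, and is a $1$-Lipschitz operation. For $z\ge4$, consider
\[
\begin{pmatrix}zI_p&-Z\\-Z'&zI_n\end{pmatrix}^{-1},
\]
and let $W$ be its $2L\times2L$ submatrix formed by the first $L$ coordinates of each block. The matrix $W$ is positive definite. By invariance, $\E W$ is block diagonal with blocks $w_1I_L$ and $w_2I_L$, where $(z+3)^{-1}\le w_1,w_2\le(z-3)^{-1}$. By continuity we can choose $z\ge4$ so that $w_1w_2=a^{-2}$. The Gaussian Poincar\'e inequality gives $\Var(u'Wv)\le C/n$ for all unit vectors $u,v$.

Let $A$ be the symmetric $2L\times2L$ matrix with zero diagonal blocks whose off-diagonal blocks are diagonal with entries $x_1,\dots,x_L$. The number $N_z$ of singular values of $\diag(x)+Z$ above $z$ equals the number of eigenvalues of $W^{1/2}AW^{1/2}$ above one. That matrix has $L$ negative eigenvalues, so $A^{-1}-W$ has $N_z+L$ negative eigenvalues.

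The matrix $\Delta=A^{-1}-\E W$ splits into $2\times2$ blocks of bounded norm, with negative traces and with determinants $a^{-2}-x_i^{-2}$. It therefore has $L+\#\{i:x_i>a\}$ negative eigenvalues. Let $\Delta_+=(\Delta^2)^{1/2}$. By (\ref{gap}), $\tr\Delta_+^{-1}\le CL\ln L$, and hence
\[
\E\big|\Delta_+^{-1/2}(W-\E W)\Delta_+^{-1/2}\big|^2\le C(L\ln L)^2/n\to0 .
\]
With probability tending to one, $A^{-1}-W$ and $\Delta$ thus have the same inertia, and $N_z=2j$. The same argument, with the same $z$, gives $N_z=2j+1$ under $y$.

(b) Take $L=2k$, the smallest even integer above $K$. Map both sets of roots affinely from $[-1,1]$ to $[0,1]$, repeat each root $\lfloor p/L\rfloor$ times, and set the remaining coordinates to $1/2$. For fixed $h$ and large $n$, every subinterval of $[0,1]$ of length $h$ contains at least $hp/C$ coordinates of $x$. So $x$ is $(h,0)$-dense when $h$ is small.

The first $2k-1$ moments of $x$ and $y$ agree. Since $\mathcal C_L(2u-1)$ has leading coefficient $2^{4k-1}$, Newton's identities give $|T_{2k}(x)-T_{2k}(y)|\ge p16^{-k}$. Let $Y=\diag(x)+Z$. Then $\E\tr(YY')^k-T_{2k}(x)$ is a symmetric polynomial in $x$ of degree less than $2k$, so it takes the same value at $x$ and $y$. The means of $\tr(YY')^k$ under $x$ and $y$ therefore differ by at least $p16^{-k}$. By the Poincar\'e inequality, its variances are at most $4k^2\E\|Y\|^{4k-2}\le C^k$. If $c'$ is small, this statistic separates the two laws. $\square$

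\subsection{Proof of Theorem \ref{suff}}

(i) Put $\eps=t'-t$ and $R=R_0+3\sqrt{t'}$, enlarged if necessary so that $R\ge h$. Given the first $K_n$ moments, let $y$ be the lexicographically first point of $[0,R]^p$ having these moments, or $y=0$ if there is none. Draw from $P_y^\eps$. Given $Y_t$, the spectrum at level $t'$ can be realized as a draw from $P^\eps_{s(Y_t)}$. By Theorem \ref{main}, these two conditional laws are within $1/n$, except on an event whose probability vanishes uniformly in $\theta$.

(ii) The experiment $\mathcal E_n(t')$ can be simulated exactly from $\mathcal E_n(t)$, so $\rho_n^{\mathcal E}$ is nondecreasing. By (i), for all $t'>t$,
\[
\rho_n^{\mathcal E}(t)\le\rho_n^{\mathcal M}(t)\le\rho_n^{\mathcal E}(t')+o(1).
\]
The claim follows at every common continuity point of the monotone functions $\limsup\rho_n^{\mathcal E}$ and $\liminf\rho_n^{\mathcal E}$.

(iii) Let $w$ be the density. The simulation in (i) depends on $t$ only through $R$, and one value of $R$ serves for all $t\le T$. By dominated convergence, its limiting error is at most
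\[
\int_T^\infty w(t)\,dt+\frac12\int|w(t)-w(t-\eps)|\,dt .
\]
Let $T\to\infty$ and $\eps\to0$. The deficiency in the other direction is zero. $\square$

\subsection{Proof of Theorem \ref{power}}

Fix $t\in\mathcal T$ and drop it from the notation. Each $Y_j$ is an affine function of a standard Gaussian vector, with Lipschitz constant $C/\sqrt n$. By a net argument and Gaussian concentration, there is an $R$ such that $\Pr(\|Y_j\|>R+u)\le Ce^{-n(1+u^2)/C}$ for $u\ge0$. For a $C^1$ function $g$ with polynomially bounded derivative, put
\[
L_x(g)=\sum_ig(x_i)-\E\sum_ig(s_i(Y_0)).
\]
The counting functions of $s(Y_0)$ and $s(Y_1)$ differ by at most $r$, and $A\mapsto s(A)$ is $1$-Lipschitz. With the Poincar\'e inequality, these facts give
\begin{equation}\label{mv}
\Var L_{s(Y_j)}(g)\le\frac Cn\E\sum_i|g'(s_i(Y_j))|^2,\qquad
|\E L_{s(Y_1)}(g)|\le r\,\E\int_0^{\|Y_0\|\vee\|Y_1\|}|g'| .
\end{equation}
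The upper limits of the right sides are at most $C\int|g'|^2d\mu$ and $r\int_0^R|g'|$. Since $\mu$ has no atom at zero, odd polynomials are dense in $L^2([0,R],\mu+du)$. Hence $L_{s(Y_j)}(g)$ can be approximated in $L^1$, asymptotically and for both $j$, by the statistics of even polynomials. The latter are centered traces of polynomials in $Y_jY_j'$.

\medskip\emph{Step 1: traces form a Gaussian shift.} Let $U(Y)=\tr g(YY')$ for a polynomial $g$. As a function of the underlying Gaussian vector, $U(Y_j)$ has gradient of norm $O(1)$ and Hessian of spectral norm $O(1/n)$, both in $L^4$. The second-order Poincar\'e inequality (Chatterjee (2009), Theorem 2.2) bounds its total variation distance from a normal law by a constant times the product of these two norms, divided by the variance. So the centered traces under the null converge jointly to a Gaussian vector, possibly degenerate.

Consider the derivative of $U(Y_1)-U(Y_0)$ along a unit direction of the Gaussian vector. It equals
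\[
\langle\nabla U(Y_1)-\nabla U(Y_0),\dot Y_0\rangle+\langle\nabla U(Y_1),\dot Y_1-\dot Y_0\rangle .
\]
Here $|\dot Y_j|\le C/\sqrt n$, the matrix $Y_1-Y_0$ has rank at most $r$, and $\dot Y_1-\dot Y_0$ has rank at most $2r$. Both terms are therefore bounded by $n^{-1/2}$ times a polynomial in $\|Y_0\|$ and $\|Y_1\|$. Thus $\Var(U(Y_1)-U(Y_0))=O(1/n)$, and the limit under the alternative is the null limit shifted by $b$. Writing $\beta(D)$ for the right side of (\ref{env}), a diagonal choice of polynomials gives tests whose power tends to $\beta(D(t))$. In particular,
\begin{equation}\label{lower}
\liminf\beta_n(t)\ge\beta(D(t)).
\end{equation}

In Steps 2--4 we prove that, for every $\eps>0$,
\begin{equation}\label{upper}
\limsup\beta_n(t+\eps)\le\beta(D(t)).
\end{equation}
We may assume that $D=D(t)<\infty$.

\medskip\emph{Step 2: both spectra are close to one deterministic vector.} Let $\gamma_j=\E s(Y_j)$ and $\xi=s(Y_j)-\gamma_j$. Gaussian concentration gives $\E\|\xi\|_\infty^2\le C\ln n/n$. Let $\Pi$ average the coordinates over consecutive blocks of length $\ell$. Each unit projection of $\xi$ has variance at most $C/n$, so $\E|\Pi\xi|^2\le C/\ell$. For a decreasing nonnegative vector $v$, we have $\|(I-\Pi)v\|_1\le\ell v_1$. Therefore
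\[
|(I-\Pi)\xi|^2\le2\|\xi\|_\infty\,\ell\,\big(\|Y_j\|+\E\|Y_j\|\big).
\]
Taking $\ell=\lfloor n^{1/4}\rfloor$, we get $\E|\xi|^2\to0$.

Next we show that $\|\gamma_1-\gamma_0\|_\infty\to0$. Otherwise, along a subsequence, there are indices $i=i_n$ with $\gamma_{0i}\to u_0$ and $\gamma_{1i}\to u_1\ne u_0$. Since the counting functions differ by at most $r$, the open interval between $u_0$ and $u_1$ has $\mu$-measure zero. Let $g$ increase smoothly from $0$ to $1$ on a compact subinterval. With probability tending to one, the sum of $g$ over the singular values is at least $i$ for one matrix and at most $i-1$ for the other. The two sums never differ by more than $r$, so $|\E L_{s(Y_1)}(g)|\ge1-o(1)$. But $\int|g'|^2d\mu=0$. Approximating $g$ by even polynomials, and using $|b|\le D\sqrt V$ with (\ref{mv}), we find $\E L_{s(Y_1)}(g)\to0$. This is a contradiction.

The bound on the counting functions also gives $\|\gamma_1-\gamma_0\|_1\le C$, so $|\gamma_1-\gamma_0|\to0$. Hence there is a sequence $\delta_n\to0$ such that the convex set
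\[
\mathcal N_n=\{x\in[0,R]^p:\ x_1>\dots>x_p,\ |x-\gamma_0|\le\delta_n\}
\]
has probability tending to one under both hypotheses.

\medskip\emph{Step 3: power functions are Lipschitz in linear statistics.} Let $F$ be any test of size $\alpha$ at level $t+\eps$, and define $f$ by (\ref{f}). The rejection probabilities of $F$ are $\E f(s(Y_j))$. By Assumption B and (\ref{reg}), there is a fixed $h>0$ such that, for large $n$, every point of $\mathcal N_n$ is $(h,0)$-dense at level $\eps$.

For $x,y\in\mathcal N_n$, we have $f(x)-f(y)=\nabla f(u)'(x-y)$ for some $u$ on the segment between them. Apply Lemma \ref{local} at $u$, with $H$ empty and $m=\lceil5\ln n\rceil$. This time, join the $Q_l$ by a smooth partition of unity that does not depend on $n$. We obtain a function $Q$ such that $Q$, $Q'$ and $Q''$ are bounded by a constant, and $\max_i|\partial_if(u)-Q(u_i)|\le Cn^{-2}$. If $g'=Q$, then
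\[
f(x)-f(y)=\sum_i\big(g(x_i)-g(y_i)\big)+O(\delta_n^2+n^{-1}).
\]
Extend $g$ from $[0,R]$ to a $2R$-periodic function with bounded third derivative. Its Fourier coefficients in the basis $\phi_k(z)=e^{\mathrm i\pi kz/R}$ are $O(|k|^{-3})$. Consequently, uniformly in $F$ and in $x,y\in\mathcal N_n$,
\begin{equation}\label{lip}
|f(x)-f(y)|\le C\sum_{k\ne0}|k|^{-3}\,|L_x(\phi_k)-L_y(\phi_k)|+o(1).
\end{equation}

\medskip\emph{Step 4: reduction to finitely many traces.} By (\ref{mv}), $\E|L_{s(Y_j)}(\phi_k)|\le C|k|$. Fix $\eta>0$. Truncate the series in (\ref{lip}), approximate each remaining $\phi_k$ by an even polynomial, and apply Markov's inequality to the errors. We obtain a vector $X(x)$ of finitely many fixed centered traces, a constant $C_\eta$, and sets $\mathcal N_n'\subset\mathcal N_n$ of probability at least $1-\eta$ under both hypotheses, such that, for large $n$,
\[
|f(x)-f(y)|\le C_\eta|X(x)-X(y)|+\eta,\qquad x,y\in\mathcal N_n' .
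\]
Define
\[
\tilde f(v)=\min\Big\{1,\ \inf_{y\in\mathcal N'_n}\big[f(y)+C_\eta|v-X(y)|\big]\Big\}.
\]
This function is $C_\eta$-Lipschitz, takes values in $[0,1]$, and satisfies $|\tilde f(X(x))-f(x)|\le\eta$ on $\mathcal N_n'$.

Let $X_0$ and $X_1$ be the Gaussian limits of $X$ found in Step 1. Weak convergence is uniform over functions with a common bound and a common Lipschitz constant. Hence
\[
|\E f(s(Y_j))-\E\tilde f(X_j)|\le2\eta+o(1),\qquad j=0,1 .
\]
So $\tilde f$ is a test of size at most $\alpha+2\eta+o(1)$ in a Gaussian shift problem whose Mahalanobis distance is at most $D$. Applying the Neyman--Pearson lemma and letting $\eta\to0$ proves (\ref{upper}).

\medskip
Comparing (\ref{upper}) with (\ref{lower}) at $t+\eps$ shows that $D$ is nonincreasing. At a point of left-continuity, (\ref{lower}) at $t$ and (\ref{upper}) at $t-\eps$, with $\eps\to0$, give (\ref{env}). Finally, (\ref{env}) holds for every $\alpha$. For binary experiments, convergence of the Neyman--Pearson power functions is equivalent to weak convergence of the likelihood ratios (Strasser (1985), Chapter 3). This gives the stated limit law, and Le Cam's first lemma gives mutual contiguity. $\square$

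\section*{References}
\small
\begin{description}
\item Arnold, V.I. (1986). Hyperbolic polynomials and Vandermonde mappings. \emph{Funct. Anal. Appl.} 20.
\item Baik, J., Ben Arous, G. and P\'ech\'e, S. (2005). Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33.
\item Banerjee, D. and Ma, Z. (2022). Optimal signal detection in some spiked random matrix models: likelihood ratio tests and linear spectral statistics. \emph{Ann. Statist.} 50.
\item Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143.
\item Cheney, E.W. (1966). \emph{Introduction to Approximation Theory}. McGraw-Hill.
\item Dobriban, E. (2017). Sharp detection in PCA under correlations: all eigenvalues matter. \emph{Ann. Statist.} 45.
\item El Alaoui, A., Krzakala, F. and Jordan, M.I. (2020). Fundamental limits of detection in the spiked Wigner model. \emph{Ann. Statist.} 48.
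\item Guionnet, A. and Ma\"\i da, M. (2005). A Fourier view on the $R$-transform and related asymptotics of spherical integrals. \emph{J. Funct. Anal.} 222.
\item Guionnet, A. and Zeitouni, O. (2002). Large deviations asymptotics for spherical integrals. \emph{J. Funct. Anal.} 188.
\item Hopkins, S.B. (2018). \emph{Statistical Inference and the Sum of Squares Method}. PhD thesis, Cornell University.
\item Johnstone, I.M. and Onatski, A. (2020). Testing in high-dimensional spiked models. \emph{Ann. Statist.} 48.
\item Johnstone, I.M., Wu, Y. and Xie, R. (2026). Method of moments estimation of high-dimensional covariance using a parametric model. arXiv:2608.01590.
\item Kong, W. and Valiant, G. (2017). Spectrum estimation from samples. \emph{Ann. Statist.} 45.
\item Kostov, V.P. (1989). On the geometric properties of Vandermonde's mapping and on the problem of moments. \emph{Proc. Roy. Soc. Edinburgh A} 112.
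\item Onatski, A., Moreira, M.J. and Hallin, M. (2013). Asymptotic power of sphericity tests for high-dimensional data. \emph{Ann. Statist.} 41.
\item Onatski, A., Moreira, M.J. and Hallin, M. (2014). Signal detection in high dimension: the multispiked case. \emph{Ann. Statist.} 42.
\item Perry, A., Wein, A.S., Bandeira, A.S. and Moitra, A. (2018). Optimality and sub-optimality of PCA I: spiked random matrix models. \emph{Ann. Statist.} 46.
\item Rao, N.R., Mingo, J.A., Speicher, R. and Edelman, A. (2008). Statistical eigen-inference from large Wishart matrices. \emph{Ann. Statist.} 36.
\item Rigollet, P. and Weed, J. (2019). Uncoupled isotonic regression via minimum Wasserstein deconvolution. \emph{Inf. Inference} 8.
\item Strasser, H. (1985). \emph{Mathematical Theory of Statistics}. de Gruyter.
\item Wu, Y. and Yang, P. (2020). Polynomial methods in statistical inference: theory and practice. \emph{Found. Trends Commun. Inf. Theory} 17.
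\end{description}

\end{document}
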